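# Effect of noise on the threshold of generalized synchronization of chaos: a sharp logarithmic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far weak noise can raise the threshold of generalized synchronization in unidirectionally coupled systems. If the synchronous solution attracts a whole absorbing set and has a negative conditional Lyapunov exponent, the regime survives every sufficiently weak stationary noise, whatever the drive and the parameter mismatch. If the finite-time exponents fluctuate diffusively, noise of amplitude $D$ raises the threshold by at most $C/|\ln D|$. These results apply to maps, flows and Ginzburg–Landau equations, and we prove the fluctuation condition for a class of systems with hyperbolic drive. The bound is optimal. For two identical dissipatively coupled maps with an infinite basin of attraction, we prove that every non-constant bounded i.i.d. channel noise raises the threshold by an amount of exact order $1/|\ln D|$.

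## Introduction

In the regime of generalized synchronization (GS), a response system forgets its initial state and becomes a function of the drive [1]. The regime is detected by the convergence of the response to an auxiliary copy [2], or by the sign of the largest conditional Lyapunov exponent [3]. Its tolerance to noise is the basis of proposed communication schemes [4].

Noise can either promote or destroy GS [5]. Moskalenko, Hramov, Koronovskii and Ovchinnikov [6] argued that, for dissipative coupling and an infinite basin of attraction, it leaves the threshold almost unchanged. They supported this with simulations, a circuit experiment and the modified system approach [7], noting that additive noise does not enter the variational equation explicitly. However, noise changes the trajectory along which that equation is solved, and [6] gives no estimate of this effect. At the threshold the response has no margin of stability, so the effect need not be regular.

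Later work has extended the synchronization map to noisy drives [8] and bounded the synchronization error at sufficiently strong coupling [9]. We know of no theorem on the size of the threshold shift.

Our methods have several precedents. Inverse-logarithmic laws, and the picture of the logarithm of a deviation as a random walk above a noise floor, go back to Daido [10] and to studies of on-off intermittency [11]. Such a law has been proved for certain products of random matrices [12]. Moduli of continuity for exponents of linear cocycles are obtained by finite-time comparison and related methods in [13, 14]. In those linear problems the perturbation does not displace a nonlinear trajectory on which the matrices depend.

In this paper we replace the statement of [6] by a sharp law. Theorem 1 proves the qualitative stability of GS and uses standard ingredients. The main results are the logarithmic bound on the threshold shift (Theorem 2), the proof of its hypothesis for hyperbolic drives (Theorem 3), and the matching lower bound (Theorem 4). In particular, under the assumptions of [6] the shift need not be $O(D^\gamma)$ for any $\gamma>0$.

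Section 1 defines the regime and proves the general estimates. Section 2 applies them to maps, flows and spatially extended systems. Section 3 establishes the exact order of the shift. The scope of the results is discussed in the Conclusions.

## 1 Generalized synchronization regime

### 1.1 Definitions

We observe the response at integer times. Without and with noise it obeys, respectively,
$$u_{n+1}=H_n(u_n),\qquad u_{n+1}=\tilde H_n(u_n).$$
The map $H_n$ is determined by the drive signal and the coupling strength $\varepsilon$. For a flow it is the time-one map. The state lies in a separable Banach space. The drive and the noise are jointly stationary and ergodic, and they need not be independent. Write $H_{m,n}=H_{n-1}\circ\dots\circ H_m$, and let $J$ denote the Jacobian. We make two assumptions, with a constant $M\ge1$.

**(A)** There is a closed bounded convex set $K$ that all $H_n$ map into one compact subset of $K$. On $K$ we have $\|JH_n\|\le M$ and $\|JH_n(u)-JH_n(v)\|\le M|u-v|$.

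**(B)** There is a stationary sequence of bounded convex sets $K_n$ with $\tilde H_n(K_n)\subset K_{n+1}$. The maps $\tilde H_n$ are $C^1$, and $\mathbb E(\ln^+\sup_{K_0}\|J\tilde H_0\|)^2\le M^2$.

For scalar responses we also admit continuous piecewise smooth maps for which $|H'|$ extends continuously. Then $JH$ stands for $|H'|$, and the proofs are unchanged.

Put
$$\ell_{m,n}=\sup_K\|JH_{m,n}\|,\qquad \tilde\ell_{m,n}=\sup_{K_m}\|J\tilde H_{m,n}\|.$$
Both are submultiplicative. By Kingman's theorem, almost surely
$$\Lambda:=\lim_n\frac1n\ln\ell_{0,n}=\inf_n\frac1n\mathbb E\ln\ell_{0,n},\tag{1}$$
and $\tilde\Lambda$ is defined in the same way.

We say that GS takes place if $\Lambda<0$, or, with noise, if $\tilde\Lambda<0$. In that case the response and the auxiliary system converge exponentially from all initial states, and all conditional exponents are negative. The images of the absorbing set from the remote past shrink to a point, which gives the functional relation (cf. [15]).

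Conversely, suppose that for almost every drive signal all trajectories from $K$ converge to one stationary solution $F_n$. This is how we read the assumption of an infinite basin in [6]. By the semi-uniform ergodic theorem [16], $\Lambda$ is the maximum of the largest conditional exponent over the invariant measures that project to the law of the drive. The only such measure is the one carried by $F$. Hence $\Lambda$ is then the usual largest conditional exponent.

Call step $n$ *quiet* if $K_n\subset K$ and
$$|\tilde H_n-H_n|+\|J\tilde H_n-JH_n\|\le d\quad\text{on }K_n.$$
The noise has *level* $d$ if a step fails to be quiet with probability at most $d$. This definition allows additive, multiplicative, colored and unbounded noise.

### 1.2 Stability with respect to noise

We first compare the two responses over a stretch on which the noiseless one expands little.

**Lemma 1.** *Suppose that the steps $m,\dots,m+n-1$ are quiet and that $\ell_{i,j}\le Q$ for $m\le i\le j\le m+n$, where $Q\ge1$. If $2Mn^2Q^2d\le1$, then*
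$$\tilde\ell_{m,m+n}\le\ell_{m,m+n}+2Mn^2Q^3d.$$

*Proof.* Let $u_j$ and $\tilde u_j$ be the two trajectories from one point of $K_m$. For $j<m+n$,
$$\tilde u_j-u_j=\sum_{i=m}^{j-1}\big[H_{i+1,j}(\tilde H_i\tilde u_i)-H_{i+1,j}(H_i\tilde u_i)\big].$$
Thus $|\tilde u_j-u_j|\le(n-1)Qd$, and the one-step Jacobians along the two trajectories satisfy $\|\tilde J_j-J_j\|\le MnQd$. Their products obey
$$\tilde J_{m,j}-J_{m,j}=\sum_{i=m}^{j-1}J_{i+1,j}(\tilde J_i-J_i)\tilde J_{m,i}.$$
By induction on $j$, the right side has norm at most $2Mn^2Q^3d\le Q$, and $\|\tilde J_{m,j}\|\le2Q$. ∎

The event that one of $n$ given steps is not quiet has probability at most $nd$. By (B) and the Cauchy–Schwarz inequality,
$$\mathbb E[\ln^+\tilde\ell_{0,n};\ \text{some step is not quiet}]\le nM\sqrt{nd}.\tag{2}$$

**Theorem 1.** *For every $\lambda'>\Lambda$ there is $d_0>0$ such that $\tilde\Lambda<\lambda'$ for every noise of level $d\le d_0$. In particular, GS survives every sufficiently weak noise.*

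*Proof.* By (1) and monotone convergence, there are $n$ and $s\in(0,1)$ with $\mathbb E\ln(\ell_{0,n}+s)<n\lambda'$. For small $d$, Lemma 1 with $Q=M^n$ gives $\tilde\ell_{0,n}\le\ell_{0,n}+s$ when all steps are quiet. Hence
$$n\tilde\Lambda\le\mathbb E\ln(\ell_{0,n}+s)+nd|\ln s|+nM\sqrt{nd},$$
which is less than $n\lambda'$ for small $d$. ∎

The rate is controlled by a property of the noiseless system alone. We say that its finite-time exponent has *diffusive fluctuations about $\lambda$* if, for some $p>2$ and $\sigma>0$,
$$\big\|(\ln\ell_{0,n}-n\lambda)_+\big\|_{L^p}\le\sigma\sqrt n\qquad(n\ge1).\tag{3}$$

**Theorem 2.** *There are constants $C_p$ and $d_0=d_0(M,\sigma,p)>0$ with the following property. If (3) holds and the noise has level $d\le d_0$, then*
$$\lambda\le-\frac{C_p\sigma^2}{|\ln d|}\quad\Longrightarrow\quad\tilde\Lambda\le-\frac{C_p\sigma^2}{4|\ln d|}.$$

A direct Gronwall estimate compares the two responses only for times of order $|\ln d|$. The proof extends the comparison to times of order $|\ln d|^2$ and restarts it after the rare large expansions.

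*Proof.* Put $h=|\ln d|/5$. Let $t\in(0,1)$ be a constant to be fixed below, and let $n=2^k$ be the largest power of two with $\sigma\sqrt n\le th$. Call a dyadic subinterval of $[0,n)$ *bad* if it contains an interval $[i,j)$ with $\ell_{i,j}>e^h$. Let $\mathcal N$ be the number of bad intervals.

Every interval is a disjoint union of dyadic intervals, at most two of each length. Since $\lambda\le0$, condition (3) gives, inside a dyadic interval of length $2^r$,
$$\Big\|\max_{i,j}(\ln\ell_{i,j})_+\Big\|_{L^p}\le2\sum_{s=0}^r2^{(r-s)/p}\sigma2^{s/2}\le B_p\sigma2^{r/2}.$$
By Markov's inequality and $p>2$,
$$\mathbb E\mathcal N\le\sum_{r=0}^k2^{k-r}\big(B_p\sigma2^{r/2}/h\big)^p\le B_p't^p.$$
Fix $t=t(p)$ so that $t+5B_p't^p\le1/4$, and put $C_p=10/t^2$. Since $n>t^2h^2/(2\sigma^2)$, the hypothesis on $\lambda$ gives $n\lambda\le-h$.

Suppose that all $n$ steps are quiet. On every dyadic interval that is not bad, Lemma 1 with $Q=e^h$ gives
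$$\tilde\ell\le\ell+2Mn^2e^{-2h}\le\ell+e^{-h}$$
for small $d$. Put $X=(\ln\ell_{0,n}-n\lambda)_+$.

If $\mathcal N=0$, it follows that $\ln\tilde\ell_{0,n}\le-h+\ln2+X$.

If $\mathcal N\ge1$, divide $[0,n)$ into the maximal dyadic intervals that are not bad. This is possible because single steps are not bad when $e^h\ge M$. Each piece is half of a bad interval, so there are at most $2\mathcal N$ pieces. Each contributes at most $2h$ to $\ln\tilde\ell_{0,n}$.

In both cases
$$\ln\tilde\ell_{0,n}\le-h+\ln2+X+5h\mathcal N.$$
Take expectations, using $\mathbb EX\le th$ and (2):
$$\mathbb E\ln\tilde\ell_{0,n}\le-h(1-nd)+\ln2+\frac h4+nM\sqrt{nd}\le-\frac h2$$
for small $d$. Therefore $\tilde\Lambda\le-h/(2n)\le-\sigma^2/(2t^2h)$, as claimed. ∎

Now let $\varepsilon$ range over a compact interval, with GS at its right end $\varepsilon_{\max}$. Assume that (A), (B) and the noise level are uniform in $\varepsilon$. Assume also that $H_n$ and $JH_n$ depend continuously on $\varepsilon$, uniformly in the state and the drive. The threshold $\varepsilon_{GS}$ is the infimum of those $\varepsilon$ for which GS holds throughout $(\varepsilon,\varepsilon_{\max}]$. Let $\tilde\varepsilon_{GS}$ be the threshold with noise.

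**Corollary.** *Always $\limsup_{d\to0}\tilde\varepsilon_{GS}\le\varepsilon_{GS}$. Suppose in addition that just above $\varepsilon_{GS}$ condition (3) holds with fixed $p,\sigma$ and with $\lambda\le-\kappa(\varepsilon-\varepsilon_{GS})$, $\kappa>0$. Then for small $d$*
$$\tilde\varepsilon_{GS}\le\varepsilon_{GS}+\frac{C_p\sigma^2}{\kappa|\ln d|}.\tag{4}$$

*Proof.* A small change of $\varepsilon$ is itself a perturbation of small level. By compactness, Theorem 1 is therefore uniform on each closed interval to the right of $\varepsilon_{GS}$. Theorem 2 covers the remaining couplings. ∎

## 2 Influence of noise in sample chaotic systems

We now compute the noise level for the three kinds of model considered in [6]. In each case it is bounded by a power of the amplitude, so the bound (4) is $O(1/|\ln D|)$. Below, $c$ and $C$ denote positive constants that may change from line to line.

### 2.1 Discrete maps

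Suppose that bounded noise of amplitude $D$ is added to a smooth map or to its parameters, and that it does not push the response out of $K$. Then we take $K_n=K$ and $d=O(D)$. This includes the logistic maps of [6] with channel noise, for which $K=[0,1]$ and $d=D$ as long as $(1+D)\lambda_x\le4$ and $\lambda_y\le 4$.

### 2.2 Flow systems

Consider
$$\dot u=G(u)+\varepsilon Ax(t)+D\xi(t).$$
Here $x(t)$ is a bounded drive signal, and $G$ is the $C^2$ vector field of the modified system [7], which includes the term $-\varepsilon Au$. Assume that for some $k\ge2$
$$\|JG(u)\|\le C(1+|u|)^k,\qquad\langle G(v+z),v\rangle\le-c|v|^2+C(1+|z|)^k.$$
Let $z$ be the stationary solution of $\dot z=-z+D\xi$. Put $z^*=\sup_{[0,1]}|z|$ and $\rho=\|z^*\|_{L^{k^2}}$, and suppose that $\rho\le1$.

We use the variable $v=u-z$, which does not change differences between solutions. It satisfies $\dot v=G(v+z)+\varepsilon Ax+z$, so
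$$\frac{d}{dt}|v|^2\le-c|v|^2+C(1+|z|)^k.\tag{5}$$
The balls $K_n=\{|v|\le R(n)\}$, where
$$R(t)^2=1+C\int_{-\infty}^te^{-c(t-s)}(1+|z(s)|)^k\,ds,$$
are forward invariant and absorb every trajectory. Let $R_0$ be the value of $R$ for $z=0$, and take $K=\{|v|^2\le R_0^2+1\}$. The growth bound on $JG$ and the moment bound on $z^*$ give (B).

Since $\mathbb E(R^2-R_0^2)\le C\rho$, we have $K_0\subset K$ and $z^*\le\sqrt\rho$ outside an event of probability $C\sqrt\rho$. When both hold, Gronwall's inequality shows that the time-one maps differ by at most $C\sqrt\rho$ in $C^1$. Thus $d=C\sqrt\rho$.

Let $\xi$ be centered and Gaussian with spectral density at most $S$; white noise is included. Then $\mathbb E|z(t)|^2\le CD^2S$ and $\mathbb E|z(t)-z(s)|^2\le CD^2S|t-s|$. Kolmogorov's continuity estimate gives $\rho\le CD\sqrt S$.

The level is therefore controlled by the spectral density of the noise, whatever its total power. Sufficiently broadband noise leaves GS intact at arbitrarily low signal-to-noise ratio. This is consistent with the very low ratios reported in [6].

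### 2.3 Ginzburg–Landau equations

Consider, on a circle,
$$u_t=u-(1-i\alpha_r)|u|^2u+(1+i\beta_r)u_{xx}+\varepsilon(s-u+D\zeta).$$
The drive field $s$ is bounded, and $\zeta$ is space-time white noise. Let $z$ be the stationary solution of $z_t=(1+i\beta_r)z_{xx}-z+\varepsilon D\zeta$. Its supremum $z^*$ over the circle and a unit time interval has $L^q$ norm $O(D)$ for every $q$.

For $v=u-z$, Young's inequality gives the analogue of (5) in $L^2$:
$$\frac d{dt}\|v\|^2\le-\|v\|^2-2\|v_x\|^2+C(1+\|z\|_\infty)^4.$$
Define $K$ and $K_n$ as before. The linearized equation and this inequality give
$$\ln\tilde\ell_{0,1}\le C\sup_{v(0)\in K_0}\int_0^1(1+\|u\|_\infty^2)\,dt\le C\big(1+R(0)^2+(z^*)^4\big),$$
which proves (B).

Solutions are bounded in $Y=L^\infty_tL^2_x\cap L^2_tL^\infty_x$, and the cubic term is a bounded trilinear map $Y^3\to L^1_tL^2_x$. Gronwall's inequality for the first two variations therefore bounds the first two derivatives of the time-one map on bounded sets of $(v(0),z)\in L^2\times L^\infty$. Parabolic smoothing gives the compactness required in (A). As in Section 2.2, $d=O(\sqrt D)$.

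## 3 Exact order of the threshold shift

### 3.1 Systems with a hyperbolic drive

We now derive (3) from dynamical assumptions. Let the drive be coded by a two-sided mixing subshift of finite type $T$, with a Gibbs measure of a Hölder potential [17]. This covers mixing hyperbolic attractors with their natural measures, and expanding interval maps with full branches. Assume the following for $\varepsilon$ near $\varepsilon_0$, with (A) uniform in $\varepsilon$.

**(H1)** $H_n=H_\varepsilon(T^n\omega,\cdot)$, and there is a synchronous solution $F_n=F_\varepsilon(T^n\omega)\in K$. Both $H$ and $F$ are jointly continuous.

**(H2)** There are norms $|\cdot|_\omega$, uniformly equivalent to the original one, in which $\|JH_0(F_0)\|\le e^{\phi_\varepsilon(\omega)}$. The function $\phi_\varepsilon$ depends continuously on $\varepsilon$ in a Hölder norm. Put $\lambda(\varepsilon)=\mathbb E\phi_\varepsilon$.

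**(H3)** At $\varepsilon=\varepsilon_0$ there is a periodic drive orbit on which the mean $\phi^*$ of $\phi$ satisfies $\phi^*<\lambda(\varepsilon_0)\le0$. Under this one periodic drive, all trajectories from $K$ converge to $F$.

The basic example is a pair of identical maps with dissipative coupling, $H_n(u)=(1-\varepsilon)f(u)+\varepsilon f(x_n)$, whose attractor has one unstable direction with exponent $\lambda_1$. Then $F_n=x_n$, and an adapted norm gives (H2) with $\lambda(\varepsilon)=\ln(1-\varepsilon)+\lambda_1$.

**Theorem 3.** *Under (H1)–(H3), for every $p>2$ there is $\sigma$ such that (3) holds with $\lambda=\lambda(\varepsilon)$ for all $\varepsilon$ near $\varepsilon_0$ with $\lambda(\varepsilon)\le0$.*

We prepare the proof with three reductions. Let $\mathcal F_n$ be generated by the symbols before time $n$. All constants are uniform for $\varepsilon$ near $\varepsilon_0$.

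*Martingale form.* The standard decomposition for Hölder functions [17, 18] gives $\phi-\lambda=\eta+\gamma\circ T-\gamma$. Here $\gamma$ and $\eta$ are bounded, $\eta_n=\eta\circ T^n$ is $\mathcal F_{n+1}$-measurable, and $\mathbb E(\eta_n|\mathcal F_n)=0$. Multiply the norms by $e^{-\gamma}$, and scale them so that $K$ has diameter at most one. In these norms, (A) gives
$$\|JH_n(u)\|\le\exp(\lambda+\eta_n+C_0|u-F_n|).\tag{6}$$

*Nondegeneracy.* Given any past, an admissible word placed after a fixed gap has conditional probability bounded below in terms of its length. If $r_0$ symbols follow the periodic orbit, apart from this gap, then the sum of the corresponding $\eta_j$ is at most $C-cr_0$. Fix $r_0$ so that this is at most $-1$, and regard $r_0$ steps as one. Then (6) keeps its form, with $\lambda$ multiplied by $r_0$, and $\mathbb P(\eta_n\le-1|\mathcal F_n)\ge q>0$. Since $e^t-1-t$ is nonnegative and exceeds $1/10$ for $t\le-1/2$,
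$$\mathbb E(e^{\eta_n/2}|\mathcal F_n)\ge1+q/10.\tag{7}$$

*Resets.* For every $\delta>0$ there are $r$, $q'>0$ and a neighborhood of $\varepsilon_0$ with the following property. There are events $\mathcal R_m\in\mathcal F_{m+r}$ with $\mathbb P(\mathcal R_m|\mathcal F_m)\ge q'$, on which $H_{m,m+r}(K)$ lies within $\delta/2$ of $F_{m+r}$.

Indeed, under the periodic drive $F$ is locally exponentially attracting, so the convergence in (H3) is uniform by compactness. After some number $r_1$ of steps, all states are within $\delta'$ of $F$. By continuity, this persists for nearby $\varepsilon$ and for all $\omega$ that agree with the periodic sequence on $[-r_2,r_2)$, if $r_2$ is large. Between times $r_1$ and $r_2$, the sum of $j$ consecutive values of $\phi$ is at most $C-cj$. For small $\delta'$, (6) therefore keeps the distance below $C\delta'$, with $C$ independent of $\delta'$. Take $C\delta'\le\delta/2$, and let $\mathcal R_m$ be the occurrence of this word after the gap.

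**Lemma 2.** *There are $\delta$, $h_0$ and $C$ with the following property. Let $h\ge h_0$, and let random variables $W_n\in[0,1]$ satisfy*
$$W_{n+1}\le W_n\exp\Big(\eta_n+C_0W_n+\frac1{2h}\Big)+e^{-2h},\qquad W_{m+r}\le\delta\ \text{ on }\mathcal R_m.$$
*Then $W_n\le\bar W_n$ for some $\mathcal F_n$-measurable $\bar W_n\in[e^{-h},1]$ such that, for all $m$ and $n$,*
$$\mathbb E\Big(\sum_{j=m}^{m+n-1}\bar W_j^{1/2}\,\Big|\,\mathcal F_m\Big)\le C\Big(h+\frac nh\Big).\tag{8}$$

*Proof.* The process $\bar W$ alternates between bursts, where $\bar W=1$, and laminar phases, where $\bar W=e^\theta$ with $-h\le\theta\le0$. It starts in a burst.

In a burst we inspect consecutive windows of length $r$ until a reset occurs, and then put $\theta=\ln\delta$. In a laminar phase we compute
$$\theta^+=\theta+\eta_n+C_0e^\theta+1/h.$$
If $\theta^+>0$, a burst begins. Otherwise the next value is $\max(\theta^+,-h)$. For large $h$ the extra $1/(2h)$ in the exponent absorbs the term $e^{-2h}$, so $W_n\le\bar W_n$ by induction.

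Let $C_1=\|\eta\|_\infty+C_0+1$, which bounds $|\theta^+-\theta|$. Let $B=10(C_0+1)/q$ and
$$V(\theta)=\frac{(\theta+h)_+^2}{2h}-Be^{\theta/2}.$$
The first term has slope in $[0,1]$ for $\theta\le0$ and second derivative at most $1/h$. Together with (7), this gives
$$\mathbb E\big(V(\theta^+)|\mathcal F_n\big)\le V(\theta)-e^{\theta/2}+C/h.$$
Replacing $\theta^+$ by $\max(\theta^+,-h)$ does not increase $V$. During bursts, assign to $V$ the value $V_*=h/2-Be^{C_1/2}$. Entering a burst then does not increase $V$ either.

Choose $\delta$ with $|\ln\delta|/2\ge Be^{C_1/2}+1$. For $h\ge|\ln\delta|$ we have $V(\ln\delta)\le h/2-|\ln\delta|/2\le V_*-1$. Thus the end of each burst lowers $V$ by at least one.

The range of $V$ has length at most $h/2+C$. Summing over $n$ steps shows that the laminar part of the sum in (8), plus the number of completed bursts, has conditional mean at most $C(h+n/h)$. The remaining duration of any burst has conditional mean at most $r+r/q'$. This bounds the burst part of the sum and proves (8). ∎

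*Proof of Theorem 3.* Let $W_n$ be the largest distance from $F_n$ of a point of $H_{0,n}(K)$. By (6), convexity and $\lambda\le0$, Lemma 2 applies with $h=h_0+\sqrt n$. It gives
$$\mathbb E\Big(\sum_{j=m}^{n-1}\bar W_j\,\Big|\,\mathcal F_m\Big)\le C\sqrt n\qquad(m<n).$$
Expand the $k$th power of the sum over ordered indices and condition successively. This yields $\mathbb E(\sum_{j<n}\bar W_j)^k\le k!\,(C\sqrt n)^k$. Finally, (6) gives
$$\ln\ell_{0,n}-n\lambda\le C+\sum_{j<n}\eta_j+C_0\sum_{j<n}\bar W_j.$$
The martingale term has $L^p$ norm $O(\sqrt n)$ by Azuma's inequality. The return to the original time step changes only the constants. ∎

### 3.2 Coupled maps that attain the bound

We construct a map for which the conditional exponent can be expressed through the mean square synchronization error.

Let $\psi(x)=x(1-x)$ and $Z(t)=\operatorname{dist}(t,2\mathbb Z)$. On $[0,1]$ put
$$g_s(x)=\int_0^xe^{s\psi}\Big/\int_0^1e^{s\psi},$$
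and extend $g_s$ to an odd function with $g_s(x+2)=g_s(x)+2$. For small $\beta>0$ and $b\in[1/4,1/2]$, define
$$f(x)=g_{b\beta}^{-1}\big(Z(3g_\beta(x))\big).$$
This is an even, 2-periodic map of $\mathbb R$ onto $[0,1]$. On $[0,1]$ it has three full expanding branches, with slopes $\pm3+O(\beta)$. The function $\chi=\ln|f'|$ is Lipschitz on $\mathbb R$, and on $[0,1]$
$$\chi(x)=c_0+\beta\big[\psi(x)-b\,\psi(f(x))\big],\tag{9}$$
where $c_0=\ln3-(1-b)\beta/6+O(\beta^2)$.

The invariant density of $f$ is $1+O(\beta)$ and depends continuously on $b$. Integrating (9) shows that the Lyapunov exponent $\lambda_1$ is continuous in $b$ and equals $\ln3+O(\beta^2)$. By the intermediate value theorem, we can fix $b$ so that
$$b=e^{-\lambda_1}=\tfrac13+O(\beta^2).$$

Couple two copies of $f$ as the logistic maps are coupled in [6]:
$$x_{n+1}=f(x_n),\qquad y_{n+1}=f(y_n)+\varepsilon\big(f(x_n)+D\xi_n-f(y_n)\big).\tag{10}$$
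Here $0\le\varepsilon\le1$, the drive has its invariant density, and $y_0$ is any real number. The $\xi_n\in[-1,1]$ are i.i.d., independent of the drive, and not almost surely constant. Every response trajectory enters $K=[-1,2]$ in one step when $D\le1$.

Write
$$a=1-\varepsilon,\qquad\varepsilon_c=1-b,\qquad\lambda=\ln(a/b),\qquad L=|\ln D|.$$
The *mean conditional exponent* of a trajectory is $\liminf_n n^{-1}\sum_{j=1}^n\mathbb E\ln(a|f'(y_j)|)$. It is a lower bound for $\tilde\Lambda$.

**Theorem 4.** *Fix a sufficiently small $\beta>0$. Without noise, system (10) is in the GS regime exactly when $\varepsilon>\varepsilon_c$. For every noise law as above there are $c,C>0$ such that, for all small $D>0$,*
$$\frac c{|\ln D|}\le\tilde\varepsilon_{GS}-\varepsilon_c\le\frac C{|\ln D|}.$$
*Both criteria of GS fail below the lower bound. For all $\varepsilon\le\varepsilon_c+c/L$, the mean conditional exponent is positive for every $y_0$. If also $\varepsilon\ge0.6$, the response and an auxiliary system with $f(\hat y_0)\ne f(y_0)$ do not converge to each other, even in probability.*

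*Proof.* **Step 1: the upper bound.** We have $g_s(x)=x+sP(x)+O(s^2x)$, where $P(x)=x^2/2-x^3/3-x/6$. On the first branch, where $y\le1/3+O(\beta)$, it follows that
$$f(y)/y=3+\beta\big(2y^2-\tfrac13\big)+O(\beta^2)\le3-\beta/9+O(\beta^2).$$
Since $f$ is even and reaches its maximum at the end of this branch,
$$bf(y)\le(1-\beta/30)|y|\qquad(y\in\mathbb R).$$
Thus the fixed point $x=0$ satisfies (H3) for every $\varepsilon_0\in[\varepsilon_c,1)$, with $\phi=\ln a+\chi(x_0)$. For $\varepsilon\ge0.9$ the response is a uniform contraction.

Theorem 3 now gives GS without noise for all $\varepsilon>\varepsilon_c$. For $\varepsilon\le\varepsilon_c$, the solution $y_n=x_n$ gives $\Lambda\ge\lambda\ge0$. The Corollary gives the upper bound.

**Step 2: an identity for the exponent.** From now on $a\ge1/4$. Write $\langle X\rangle=n^{-1}\sum_{j=1}^n\mathbb EX_j$, with $n$ large depending on $D$. Put
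$$w_n=y_n-x_n,\qquad U_n=\psi(y_n)-\psi(x_n),\qquad\hat U_n=\psi(f(y_n))-\psi(f(x_n)).$$
The quadratic function $\psi$ satisfies
$$\psi(aY+\varepsilon X)=a\psi(Y)+\varepsilon\psi(X)+a\varepsilon(Y-X)^2.$$
Together with (10), this gives
$$U_{n+1}=a\hat U_n+(\varepsilon/a)\,w_{n+1}^2+O(D).$$
For $n\ge1$ the point $y_n$ lies within $D$ of $[0,1]$, so (9) gives $\chi(y_n)-\chi(x_n)=\beta(U_n-b\hat U_n)+O(D)$. Averaging, we obtain
$$\langle\ln a+\chi(y)\rangle=\lambda+\beta(a-b)\langle\hat U\rangle+\frac{\beta\varepsilon}a\langle w^2\rangle+O(D+1/n).$$
Since $|\hat U|\le1/4$ and $|a-b|\le|\lambda|$,
$$\langle\ln a+\chi(y)\rangle\ge\lambda-\frac{|\lambda|}2+\frac{\beta\varepsilon}a\langle w^2\rangle-C(D+1/n).\tag{11}$$

Let $\lambda_0=1/(100r_0)$, with $r_0$ from Section 3.1 for $\varepsilon_0=\varepsilon_c$. For $\lambda\ge\lambda_0/L$, the right side of (11) is positive. The main task is to prove that
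$$\langle w^2\rangle\ge c/L\qquad\text{when }|\lambda|\le\lambda_0/L.\tag{12}$$

**Step 3: contraction caused by folding.** Suppose that $a\le0.4$. Condition on the noise and on the symbols before time $n$. Then $x_n$ has a density on $[0,1]$ bounded above and below, and $y_n$ is a Lipschitz function of $x_n$. Its slope $t_n$ obeys
$$t_0=0,\qquad t_{n+1}=1-a+a\,t_n\,f'(y_n)/f'(x_n).$$
For small $\beta$ we have $|f'(y)/f'(x)|\le1.1$. By induction, $0.1\le t_n\le1.1$ for $n\ge1$.

Define the loss of expansion
$$\Gamma(y,\hat y)=\ln^+\frac{|f'(y)|\,|y-\hat y|}{|f(y)-f(\hat y)|},\qquad\Gamma(y,y)=0.$$
Let $y(x)$ and $\hat y(x)$ be two curves with slopes in $[0.1,1.1]$, and suppose that $\Delta=\max|y-\hat y|\le0.41$. We claim that
$$\int_0^1\Gamma\big(y(x),\hat y(x)\big)\,dx\le C\Delta.\tag{13}$$

To see this, put $s=3g_\beta(y)$ and $\hat s=3g_\beta(\hat y)$. Then $|s-\hat s|\le\min(1.3,4\Delta)$, and
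$$|Z(s)-Z(\hat s)|=\min\{Z(s-\hat s),\,Z(s+\hat s)\}.$$
The first entry of the minimum equals $|s-\hat s|$ unless $\Delta>1/4$, and it is always at least $|s-\hat s|/2$. The functions $\ln g_\beta'$ and $\ln g_{b\beta}'$ are Lipschitz. Hence
$$\Gamma\le C\Delta+\ln^+\frac{4\Delta}{Z(s+\hat s)}.$$
The function $s+\hat s$ increases in $x$, with slope bounded above and below. Integration gives (13).

Now let $|\lambda|\le\lambda_0/L$. Put $\Gamma_n=\Gamma(x_n,y_n)$ and $\Delta_n=\max_x|y_n(x)-x|$, so that $\Delta_n\le a+D\le0.41$.

Sampled every $r_0$ steps and measured in the norms of Section 3.1, the error $|w|$ satisfies the hypotheses of Lemma 2 with $h=L/3$. Indeed, $r_0\lambda\le1/(2h)$, and the noise adds only $O(D)$ during a block or a reset window. The majorant in that lemma depends only on past symbols, so it bounds the whole curve. Thus (8) and (13) give
$$\langle\Delta^{1/2}\rangle\le C/L,\qquad\langle\Gamma\rangle\le C\langle\Delta\rangle.\tag{14}$$

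**Step 4: the noise forces losses.** We show that $\langle\Gamma\rangle\ge c/L$. Take a block of $N=\lceil L^2\rceil$ steps starting at time $m$, and put
$$P_j=\prod_{i=0}^{j-1}af'(x_{m+i}),\qquad S_j=\ln|P_j|.$$
Let $\mathcal G$ be the event that both of the following hold:

- $|S_j-3Lj/N|\le L/20$ for all $j\le N$;
- throughout the block, the drive stays farther than $D^{2/3}$ from $0$, $1$ and the turning points of $f$.

The sums of $\chi-\lambda_1$ satisfy the functional central limit theorem [19]. Their asymptotic variance is positive: $\chi(0)\ne\lambda_1$, so $\chi-\lambda_1$ is not a coboundary. The drift obeys $N|\lambda|\le L/40$, and the second condition fails with probability $O(ND^{2/3})$. Hence $\mathbb P(\mathcal G)\ge p_0>0$ for small $D$.

Fix a drive orbit in $\mathcal G$, and put $N_1=\lceil N/3\rceil$. Suppose that $|w_{m+j}|<D^{2/3}$ for all $j\le N_1$. During this time $x$ and $y$ lie in the same branch, so
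$$w_{i+1}=af'(x_i)w_i+\varepsilon D\xi_i+O(D^{4/3}).$$
We have $|P_j|\ge D^{1/20}$ and $|P_{N_1}|\ge D^{-19/20}$. Solving the recursion gives
$$w_m+\varepsilon D\sum_{j=0}^{N_1-1}\frac{\xi_{m+j}}{P_{j+1}}=O(D^{2/3+19/20})+O(ND^{4/3-1/20})=o(D).$$
This confines $\xi_m$ to an interval of length $o(1)$ determined by the drive and the other noise values. Since $\xi_m$ is not constant, the probability of this is at most $1-p_1$, for some $p_1>0$. So with probability at least $p_0p_1$, the event $\mathcal G$ occurs and $|w_{m+j_0}|\ge D^{2/3}$ for some $j_0\le N_1$.

On that event the total loss in the block exceeds $L/10$. Suppose otherwise, and put $q_i=a|f'(x_i)|e^{-\Gamma_i}$. Then
$$|w_{i+1}|\ge q_i|w_i|-D.$$
The product of the $q_i$ over any subinterval of the block is at least $D^{1/5}$. Their product from time $m+j_0$ to the end of the block is at least $D^{-1.7}$. Consequently
$$|w_{m+N}|\ge D^{-1.7}\big(D^{2/3}-ND^{4/5}\big)>1,$$
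which is impossible. Each block therefore has mean loss at least $p_0p_1L/10$, and $\langle\Gamma\rangle\ge c/L$.

**Step 5: conclusion.** By (14) and Step 4, $\langle\Delta\rangle\ge c/L$. Hölder's inequality gives
$$\langle\Delta\rangle^5\le\langle\Delta^{1/2}\rangle^4\langle\Delta^3\rangle,$$
so $\langle\Delta^3\rangle\ge c/L$. The function $y_n(x)-x$ is 1-Lipschitz, and the conditional density of $x_n$ is bounded below. Hence $\mathbb Ew_n^2\ge c\,\mathbb E\Delta_n^3$, which proves (12).

By (11) and (12), the mean conditional exponent is positive whenever $\lambda\ge-c_1/L$, for a sufficiently small $c_1>0$. This range contains all $\varepsilon\le\varepsilon_c+c/L$ and gives the lower bound on the threshold.

Finally, let $\varepsilon\ge0.6$ lie in this range, and put $\delta_n=\hat y_n-y_n$. Then $\delta_1\ne0$, $|\delta_n|\le a$ for $n\ge1$, and
$$\ln|\delta_{n+1}|\ge\ln|\delta_n|+\ln a+\chi(y_n)-\Gamma(y_n,\hat y_n).$$
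Suppose that $\delta_n\to0$ in probability. The slope bounds of Step 3 then give $\mathbb E\max_x|\delta_n|\to0$, and (13) gives $\mathbb E\Gamma(y_n,\hat y_n)\to0$. The positive mean exponent forces $\mathbb E\ln|\delta_n|\to+\infty$. This contradicts $|\delta_n|\le a$. ∎

## Conclusions

A globally attracting GS regime with a negative conditional exponent survives weak stationary noise of any type, for maps, flows and spatially extended systems with arbitrary mismatch. Under diffusive fluctuations of the finite-time exponent, and a linear decrease of the exponent with the coupling, noise raises the threshold by at most $C/|\ln D|$.

This order is attained by identical dissipatively coupled maps with an infinite basin, for every non-constant bounded i.i.d. channel noise. In that example the noise leaves the modified system and the form of the variational equation unchanged, yet the threshold has infinite slope at $D=0$. The mechanism appears in (11): noise sustains bursts for a fraction of time of order $1/|\ln D|$, and these bursts increase the conditional exponent.

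The general bounds are one-sided, since they do not limit how much noise may lower the threshold. They concern noise of small level acting on the channel or the response; a noisy drive can be taken as the reference signal, but we do not compare it with a noiseless one. We have proved condition (3) for the class of Section 3.1, and not for the particular parameter values simulated in [6]. Whether a typical fixed mismatch turns the logarithmic shift into a power law remains open.
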